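\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\setlist[enumerate]{leftmargin=9mm,noitemsep,topsep=3pt}

\title{Optimal representation of rectangle placements \\ via permutation languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A placement is a collection of $n$ axis-parallel rectangles with disjoint interiors.
A representation of it names, for each pair of rectangles, one of the four relations west, east, south, north that this pair satisfies.
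Exact algorithms for placement problems enumerate a complete set of representations, i.e., a set that contains a representation of every placement.
The minimum size of such a set was known to lie between roughly $n!\cdot 6.83^n$ and $n!\cdot 11.09^n$.
In this work we show that it equals $n!\cdot B_n=\Theta(n!\cdot 8^n/n^4)$, where $B_n$ is the $n$th Baxter number, which confirms a conjecture of Silvanus.
The lower bound holds for every cover of the space of placements by convex sets.
The upper bound is attained by the permutations that avoid the boxed patterns 2143 and~3412, and the resulting set can be listed in Gray code order in constant amortized time.
The proof extends a correspondence that Merino and M\"utze used for generating rectangulations, between deleting the bottom-right rectangle and deleting the largest entry of a permutation, to placements with empty space.
\end{abstract}

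\maketitle

\section{Introduction}
\label{sec:intro}

Arranging rectangles in the plane without overlap is a basic task in combinatorial optimization.
In this paper we consider \emph{placements}, i.e., collections of $n$ labeled axis-parallel rectangles with pairwise disjoint interiors.
They arise in cutting and packing, and most prominently in chip design, where the rectangles are components and the total length of the wires between them is to be minimized.

The difficulty of such problems comes from a disjunction: two rectangles have disjoint interiors if and only if one of them lies west, east, south, or north of the other.
Once one of these relations is prescribed for each pair, only linear inequalities remain, and minimizing the wire length, for example, becomes a linear program.
Such a prescription is called a \emph{representation}.
A set of representations is \emph{complete} if every placement of $n$ rectangles, of arbitrary sizes, satisfies one of them.
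Running through a complete set gives an exact algorithm, whose running time is dominated by the size of the set.
This raises the question of determining the \emph{minimum size $M_n$ of a complete set}.

There are $4^{\binom{n}{2}}$ representations in total.
Jerrum~\cite{Jer85} and Murata, Fujiyoshi, Nakatake and Kajitani~\cite{MFNK96} showed that it is enough to use the $(n!)^2$ representations given by so-called \emph{sequence pairs}.
To our knowledge, the best bounds on~$M_n$ so far are those of Silvanus and Vygen~\cite{SV20}, namely
\[
\Omega\Big(\frac{n!}{n^4}\,\big(4+2\sqrt{2}\big)^n\Big)\;\leq\; M_n\;\leq\; \cO\Big(\frac{n!}{n^6}\,\Big(\frac{11+5\sqrt{5}}{2}\Big)^n\Big).
\]
In his thesis, Silvanus~\cite{Sil19} computed $M_n$ for small~$n$.
The data led him to conjecture that $M_n/n!$ is the $n$th \emph{Baxter number}
\[
B_n:=\sum_{k=1}^n \frac{\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}}{\binom{n+1}{1}\binom{n+1}{2}}=\Theta\Big(\frac{8^n}{n^4}\Big).
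\]

\subsection{Our results}
\label{sec:results}

The main result of this paper is that
\begin{equation}
\label{eq:main}
M_n=n!\cdot B_n \quad\text{for all } n\geq 1;
\end{equation}
see Table~\ref{tab:bounds}.
This improves both known bounds by exponential factors, and it closes the gap between them.

\begin{table}[t]
\small
\caption{Bounds on the minimum size~$M_n$ of a complete set of representations.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Bound} & \textbf{Objects} & \textbf{Counts} & \textbf{Bound on $M_n/n!$} & \textbf{Refs.} \\ \hline
upper & all permutations & $1,2,6,24,120,720,\ldots$ & $n!$ & \cite{Jer85,MFNK96} \\ \hline
upper & floorplans with empty rooms & & $\cO(32^n/n^{4.5})$ & \cite{SC03} \\ \hline
upper & plane permutations & $1,2,6,23,104,530,\ldots$ & $\cO((11.09\ldots)^n/n^6)$ & \cite{SV20} \\ \hline
lower & biplane permutations & $1,2,6,22,88,374,\ldots$ & $\Omega((6.82\ldots)^n/n^4)$ & \cite{SV20} \\ \hline\hline
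upper & no boxed 2143 or 3412 & $1,2,6,22,92,422,\ldots$ & $B_n=\Theta(8^n/n^4)$ & Thms.~\ref{thm:count}, \ref{thm:complete} \\ \hline
lower & diagonal rectangulations & $1,2,6,22,92,422,\ldots$ & $B_n=\Theta(8^n/n^4)$ & Thm.~\ref{thm:lower} \\ \hline
\end{tabular}
\end{table}

For the upper bound we use the set~$K_n$ of permutations in which every occurrence of the pattern 2143 or 3412 has another entry inside its bounding box.
We show that $|K_n|=B_n$ (Theorem~\ref{thm:count}), and that the sequence pairs whose two sequences are related by a permutation from~$K_n$ form a complete set (Theorem~\ref{thm:complete}).
The Baxter permutations themselves cannot be used for this purpose, as the placement in Figure~\ref{fig:windmill} shows.

The lower bound is the easier half, and it holds in a stronger form.
The placements that satisfy a given representation form a convex set, and we prove that the space of all placements cannot be covered by fewer than $n!\cdot B_n$ convex subsets of any kind (Theorem~\ref{thm:lower}).

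Lastly, the optimal set can be listed by small changes in constant amortized time (Theorem~\ref{thm:gray}).
Consequently, placement problems that are solvable in polynomial time for a fixed representation are solvable in time $n!\cdot 8^n$ times a polynomial (Corollary~\ref{cor:algo}).

\begin{figure}[h]
\begin{tikzpicture}[scale=0.8]
\draw[thick,fill=black!12] (0,1) rectangle (1,3);
\draw[thick,fill=black!12] (1,2) rectangle (3,3);
\draw[thick,fill=black!12] (0,0) rectangle (2,1);
\draw[thick,fill=black!12] (2,0) rectangle (3,2);
\node at (0.5,2) {$r_1$}; \node at (2,2.5) {$r_2$};
\node at (1,0.5) {$r_3$}; \node at (2.5,1) {$r_4$};
\end{tikzpicture}
\caption{A placement with a hole. Its only representation is the sequence pair $(1234,3142)$, and 3142 is not a Baxter permutation.}
\label{fig:windmill}
\end{figure}

Our approach follows the idea with which Merino and M\"utze~\cite{MM23} generated \emph{rectangulations}, i.e., placements that tile a rectangle.
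They match the deletion of the bottom-right rectangle with the deletion of the largest entry of a permutation, so that rectangulations and permutations grow along the same tree.
In their setting, a rectangle is deleted by sliding one wall across it.
The new ingredient here is a deletion that works for arbitrary placements.
The western and northern neighbors of the deleted rectangle grow into its space \emph{alternatingly}, and this alternation is exactly the condition under which the largest entry can be put back without creating one of the two forbidden patterns.

\subsection{Related work}

Rectangulations up to wall slides, also known as mosaic floorplans or diagonal rectangulations, are counted by the Baxter numbers.
This was shown by Yao, Chen, Cheng and Graham~\cite{YCCG03}, and bijections with permutations were given by Ackerman, Barequet and Pinter~\cite{ABP06} and by Law and Reading~\cite{LR12}; see also~\cite{ACFF24}.
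Deletion and insertion at a corner go back to Hong et al.~\cite{HHC00}.
To cover all placements by floorplans, one has to allow empty rooms, and counting those gives the bound of Shen and Chu~\cite{SC03}.

The upper bound of Silvanus and Vygen~\cite{SV20} uses plane permutations, which were counted by Bouvel, Guerrini, Rechnitzer and Rinaldi~\cite{BGRR18}.
Their lower bound uses biplane permutations, which were counted by Asinowski, Barequet, Bousquet-M\'elou, Mansour and Pinter~\cite{ABBMP13}.
The idea that an optimal complete set should come from a further class of pattern-avoiding permutations, equinumerous with the Baxter permutations, is due to Silvanus~\cite{Sil19}, who proposed a candidate.
We have not checked whether his class coincides with~$K_n$, and nothing below depends on this.
Boxed patterns were introduced by Avgustinovich, Kitaev and Valyuzhenich~\cite{AKV13}.

The framework of zigzag languages, on which~\cite{MM23} and our Gray code are built, is due to Hartung, Hoang, M\"utze and Williams~\cite{HHMW22}.

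\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the terminology.
In Section~\ref{sec:language} we define and count the permutations in~$K_n$, and we state the completeness theorem.
Section~\ref{sec:efficient} describes how to generate the complete set, and Section~\ref{sec:lower} contains the lower bound.
The proof of the completeness theorem is given in Section~\ref{sec:proof}.
Some open questions are collected in Section~\ref{sec:open}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Placements and representations}

We write a rectangle as $r=[x^-(r),x^+(r)]\times[y^-(r),y^+(r)]$, where $x^-(r)<x^+(r)$ and $y^-(r)<y^+(r)$, and we call these four numbers its \emph{coordinates}.
We say that $r$ is \emph{west} of~$s$, and $s$ is \emph{east} of~$r$, if $x^+(r)\leq x^-(s)$.
Likewise, $r$ is \emph{south} of~$s$, and $s$ is \emph{north} of~$r$, if $y^+(r)\leq y^-(s)$.
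The rectangles need not touch for this.
Two rectangles \emph{$x$-overlap} if neither is west of the other, and they \emph{$y$-overlap} if neither is south of the other.

A \emph{placement} is a tuple $P=(r_1,\ldots,r_n)$ of rectangles, no two of which both $x$-overlap and $y$-overlap.
The set of all placements of $n$ rectangles is denoted by $\cP_n\subseteq\mathbb{R}^{4n}$.
A \emph{representation} assigns to each pair $i<j$ one of the relations west, east, south, north.
It \emph{represents}~$P$ if $r_i$ stands in the assigned relation to~$r_j$ for all $i<j$.
A set of representations is \emph{complete} if each $P\in\cP_n$ is represented by one of them.

An \emph{enlargement} of~$P$ is a placement $P'=(r_1',\ldots,r_n')$ with $r_i'\supseteq r_i$ for all~$i$.
Every relation that holds in~$P'$ also holds in~$P$, so \emph{every representation of~$P'$ represents~$P$}.
We usually give a rectangle the same name in~$P$ and in~$P'$.

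The following lemma is a well-known fact about translating rectangles (cf.~\cite{GY80}).
It provides a substitute for the bottom-right rectangle of a rectangulation.

\begin{lemma}
\label{lem:corner}
Every nonempty placement has a rectangle~$z$ such that each other rectangle is west or north of~$z$.
\end{lemma}

\begin{proof}
Call a rectangle \emph{free} if no rectangle $y$-overlaps it and is east of it.
A rectangle with maximum~$x^+$ is free, and no two free rectangles $y$-overlap.
Let $z$ be the southernmost free rectangle.
Suppose that some $s\neq z$ is neither west nor north of~$z$, and choose such an~$s$ with maximum~$x^+(s)$.
As $z$ is free, $s$ does not $y$-overlap~$z$, so $s$ is south of~$z$.
Hence $s$ is not free, i.e., some~$s'$ $y$-overlaps~$s$ and is east of it.
Then $s'\neq z$, and we have $x^+(s')>x^+(s)>x^-(z)$ and $y^-(s')<y^+(s)<y^+(z)$.
This contradicts the choice of~$s$.
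\end{proof}

\subsection{Sequence pairs}
\label{sec:seqpairs}

Let $S_n$ be the set of permutations of $\{1,\ldots,n\}$, written in one-line notation.
A \emph{sequence pair} $(\pi,\rho)$ consists of two orderings of the $n$ rectangles.
It defines the following representation: whenever $r$ precedes~$s$ in~$\pi$, we require that $r$ is west of~$s$ if $r$ also precedes~$s$ in~$\rho$, and that $r$ is north of~$s$ otherwise.
The \emph{shape} of $(\pi,\rho)$ is the permutation $\sigma\in S_n$ obtained from~$\rho$ by replacing each rectangle by its position in~$\pi$.
Each permutation is the shape of exactly $n!$ sequence pairs.

\begin{lemma}
\label{lem:forced}
Suppose that $(\pi,\rho)$ represents~$P$, and let $r,s$ be distinct rectangles of~$P$.
\begin{enumerate}[label=(\alph*)]
\item If $s$ is neither west nor north of~$r$, then $r$ precedes~$s$ in~$\pi$.
\item If $s$ is neither west nor south of~$r$, then $r$ precedes~$s$ in~$\rho$.
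\item If $r$ and $s$ $y$-overlap and $r$ is west of~$s$, then $r$ precedes~$s$ in both $\pi$ and~$\rho$.
\item If $r$ and $s$ $x$-overlap and $r$ is north of~$s$, then $r$ precedes~$s$ in~$\pi$ and follows~$s$ in~$\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s$ precedes~$r$ in~$\pi$, then $s$ is west or north of~$r$.
If $s$ precedes~$r$ in~$\rho$, then $s$ is west or south of~$r$.
This gives (a) and~(b), and these imply (c) and~(d).
\end{proof}

The \emph{mirror image} of a placement is its image under the map $(x,y)\mapsto(-y,-x)$, which exchanges west with north and east with south.
A sequence pair represents a placement if and only if the pair with $\rho$ reversed represents the mirror image.
Reversing~$\rho$ reverses the shape.

\subsection{Deletion, insertion and jumps in permutations}

For $\sigma\in S_n$, we let $p(\sigma)\in S_{n-1}$ be the result of deleting the entry~$n$.
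A sequence of length~$n-1$ has $n$ \emph{sites}, one before each entry and one at the end.
For $\sigma\in S_{n-1}$, we let $c_i(\sigma)\in S_n$ be the result of inserting~$n$ at the $i$th site.
A \emph{jump} moves one entry of a permutation across a block of adjacent smaller entries.

Sets $L_n\subseteq S_n$, $n\geq 0$, form a \emph{zigzag language} if $L_0$ consists of the empty permutation, and for all $n\geq 1$ we have $p(L_n)=L_{n-1}$ and $c_1(\sigma),c_n(\sigma)\in L_n$ for each $\sigma\in L_{n-1}$.
The \emph{children} of $\sigma\in L_{n-1}$ are the permutations $c_i(\sigma)$ that lie in~$L_n$.
The listing~$J(L_n)$ arises from~$J(L_{n-1})$ by replacing each permutation by its children, ordered alternatingly by decreasing and by increasing~$i$.

\begin{theorem}[\cite{HHMW22}]
\label{thm:zigzag}
For any zigzag language, the listing $J(L_n)$ contains each permutation of~$L_n$ exactly once, and consecutive permutations differ in a jump.
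If $|L_i|$ is even for all $2\leq i\leq n-1$, then for $n\geq 2$ also the last and the first permutation differ in a jump.
\end{theorem}

\section{The permutation language}
\label{sec:language}

\subsection{Boxed patterns}

Four entries of a permutation form an \emph{occurrence} of a pattern from~$S_4$ if they have the same relative order as the pattern.
The occurrence is \emph{boxed} if no other entry lies between the first and the last of them in position, and at the same time between the smallest and the largest of them in value.
We define
\[
K_n:=\{\sigma\in S_n\mid \sigma\text{ has no boxed occurrence of }2143\text{ or }3412\}.
\]
For example, the entries $3,1,5,4$ of $31524$ form an occurrence of~2143, but it is not boxed because of the entry~2, and in fact $31524\in K_5$.
The two patterns are the reverses of each other, so \emph{$K_n$ is closed under reversal}.

\subsection{Insertion of the largest entry}

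Fix a site in a sequence of distinct numbers.
An entry is a \emph{record} of this site if it is larger than all entries between it and the site.
We list the records by increasing value, and we write $\tL$ for each record to the left of the site and $\tR$ for each record to its right.
The result is the \emph{word} of the site.
A word is \emph{alternating} if it contains neither $\tL\tL$ nor $\tR\tR$ as consecutive letters.
It is \emph{good} if no $\tL\tL$ is followed later by an~$\tR$, and no $\tR\tR$ is followed later by an~$\tL$.
In other words, a good word alternates, except that its last letter may be repeated.
A site is \emph{good} if its word is good.
For example, the five sites of $3124$ have the words $\tR\tR$, $\tR\tR\tL\tR$, $\tL\tR\tL\tR$, $\tL\tL\tR$ and~$\tL$, so the first, third and fifth site are good.

\begin{lemma}
\label{lem:insert}
For $\sigma\in S_{n-1}$, we have $c_i(\sigma)\in K_n$ if and only if $\sigma\in K_{n-1}$ and the $i$th site of~$\sigma$ is good.
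In particular, the sets $K_n$ form a zigzag language.
\end{lemma}

\begin{proof}
The entry~$n$ lies above the box of any four other entries.
Hence the boxed occurrences in~$c_i(\sigma)$ that do not use~$n$ are exactly the boxed occurrences in~$\sigma$.

A boxed occurrence of~2143 that uses~$n$ consists of entries $b,a,n,c$, in this order, such that $a<b<c$ and all other entries between $b$ and~$c$ in position are smaller than~$a$.
This says precisely that $a$ is a left record of the site, that $b$ is the smallest left record exceeding~$a$, that $c$ is the smallest right record exceeding~$a$, and that $b<c$.
Such records exist if and only if the word of the site contains $\tL\tL$ followed later by an~$\tR$.
By reversal, a boxed occurrence of~3412 that uses~$n$ exists if and only if the word contains $\tR\tR$ followed later by an~$\tL$.

The words of the first and the last site use only one of the two letters, so these sites are always good.
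This proves the second claim.
\end{proof}

\begin{lemma}
\label{lem:site}
Every sequence~$\tau$ of distinct numbers has exactly one site whose word is alternating and does not end with~$\tL$.
It also has exactly one site whose word is alternating and does not end with~$\tR$.
\end{lemma}

\begin{proof}
We prove both statements by induction on the length of~$\tau$.
The empty sequence has a single site, whose word is empty.
Otherwise write $\tau=\tau'\,m\,\tau''$, where $m$ is the largest entry.
For every site, $m$ is the largest record.
So the word of a site does not end with~$\tL$ if and only if the site belongs to~$\tau'$, and then the word is~$w\tR$, where $w$ is the word of the same site within~$\tau'$.
This is alternating if and only if $w$ is alternating and does not end with~$\tR$, which holds for exactly one site by induction.
The second statement is symmetric.
\end{proof}

\subsection{Tree of permutations}

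Consider the infinite tree whose root, on level~1, has the label~$(1,1)$, and in which a node with label~$(h,k)$ has $h+k$ children, with labels
\begin{equation}
\label{eq:rule}
(1,k+1),\ (2,k+1),\ \ldots,\ (h,k+1),\quad (h+1,k),\ \ldots,\ (h+1,2),\ (h+1,1).
\end{equation}
This is the generating tree of Baxter permutations, and it has exactly $B_n$ nodes on level~$n$; see~\cite{CGHK78,Bou03}.

\begin{theorem}
\label{thm:count}
For all $n\geq 1$ we have $|K_n|=B_n$.
\end{theorem}

\begin{proof}
We label a permutation by~$(h,k)$ if it has $h$ left-to-right maxima and $k$ right-to-left maxima.
The only permutation in~$K_1$ has the label~$(1,1)$.
It suffices to show that the children of any $\sigma\in K_{n-1}$, $n\geq 2$, obey the rule~\eqref{eq:rule}.

Let $m_1<\cdots<m_h=n-1$ be the left-to-right maxima of~$\sigma$.
The site before~$m_1$ is the first site, so it is good, and it yields a child with label~$(1,k+1)$.
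For $2\leq j\leq h$, let $\tau$ be the sequence of entries strictly between $m_{j-1}$ and~$m_j$ in position.
All of them are smaller than~$m_{j-1}$.
If a site of~$\tau$ has the word~$w$ within~$\tau$, then its word in~$\sigma$ is $w\,\tL\,\tR^{h-j+1}$, where the additional letters come from $m_{j-1},m_j,\ldots,m_h$.
This word is good if and only if $w\tL$ is alternating.
By Lemma~\ref{lem:site}, this holds for exactly one site of~$\tau$, and the resulting child has the label~$(j,k+1)$.
We have now treated all sites to the left of the entry~$n-1$.
By symmetry, the sites to its right yield one child with each of the labels $(h+1,k),\ldots,(h+1,1)$.
\end{proof}

\subsection{A complete set of representations}

We write $\cK_n$ for the set of sequence pairs whose shape lies in~$K_n$.
By Theorem~\ref{thm:count} we have $|\cK_n|=n!\cdot B_n$.

\begin{theorem}
\label{thm:complete}
Every placement of $n$ rectangles is represented by a sequence pair from~$\cK_n$.
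In particular, $M_n\leq n!\cdot B_n$.
\end{theorem}

The proof of Theorem~\ref{thm:complete} is deferred to Section~\ref{sec:proof}.

\section{Efficient computation}
\label{sec:efficient}

For $i\geq 2$, reversal is an involution on~$K_i$ without fixed points, so $|K_i|$ is even.
Lemma~\ref{lem:insert} and Theorem~\ref{thm:zigzag} therefore show that $J(K_n)$ is a cyclic listing of~$K_n$ by jumps.
To list~$\cK_n$, we combine it with the Steinhaus--Johnson--Trotter algorithm.
This algorithm visits all $n!$ orderings of $n$ objects by adjacent transpositions, starting from any given ordering, in time~$\cO(1)$ per step after $\cO(n)$ initialization time~\cite{Ehr73}.

\begin{theorem}
\label{thm:gray}
The set~$\cK_n$ can be generated in amortized time~$\cO(1)$ per sequence pair, using $\cO(n^2)$ memory.
Consecutive sequence pairs differ either by exchanging two rectangles in both sequences, or by moving one rectangle within the second sequence.
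\end{theorem}

\begin{proof}
We maintain $\pi$ and~$\rho$, together with the shape~$\sigma$ and its inverse.
While $\sigma$ is fixed, we run the Steinhaus--Johnson--Trotter algorithm on~$\pi$.
Whenever it exchanges two rectangles in~$\pi$, we exchange them also in~$\rho$.
This takes time~$\cO(1)$, it preserves the shape, and it visits all $n!$ sequence pairs of shape~$\sigma$.
We then keep~$\pi$ and replace~$\sigma$ by its successor in~$J(K_n)$.
As this is a jump, it moves one rectangle within~$\rho$.

To compute successors, we store the permutations $\sigma,p(\sigma),p^2(\sigma),\ldots$, each with its list of good sites and with the current position and direction in that list.
The good sites of a permutation can be found in time~$\cO(n^2)$ directly from the definition, so one step in~$J(K_n)$ takes time~$\cO(n^3)$.
This cost is incurred only once per $n!$ sequence pairs.
\end{proof}

Theorems~\ref{thm:complete} and~\ref{thm:gray} have the following consequence.

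\begin{corollary}
\label{cor:algo}
Consider an optimization problem whose feasible solutions are placements of $n$ rectangles.
If its restriction to the placements represented by any given sequence pair can be solved in time~$T$, then the problem can be solved in time $\cO(n!\cdot 8^n/n^4\cdot T)$.
\end{corollary}

For example, $T$ is polynomial for minimizing the half-perimeter wire length of rectangles with given sizes inside a given box, as the restricted problem is a linear program.

\section{The lower bound}
\label{sec:lower}

Consider an $n\times n$ grid of unit cells, where $(i,j)$ denotes the cell in the $i$th row from the top and the $j$th column from the left.
A \emph{diagonal rectangulation} is a partition of these cells into $n$ rectangles, each of which contains exactly one of the diagonal cells~$(i,i)$.
It is known that there are exactly $B_n$ of them (see~\cite{LR12}).
We include a proof of the inequality that we need, which uses the corner insertion from~\cite{HHC00,MM23}.

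\begin{lemma}
\label{lem:diag}
There are at least $B_n$ diagonal rectangulations of the $n\times n$ grid.
\end{lemma}

\begin{proof}
We label a diagonal rectangulation by~$(h,k)$ if $h$ of its rectangles touch the bottom boundary and $k$ touch the right boundary.
The $1\times 1$ grid has the label~$(1,1)$.
Given a diagonal rectangulation with label~$(h,k)$ and some $1\leq j\leq h$, we add a new last row and a new last column.
We extend the $j-1$ leftmost rectangles at the bottom into the new row, we extend all $k$ rectangles at the right into the new column, and we let the remaining cells of the new row form a new rectangle.
The result is a diagonal rectangulation with label~$(j,k+1)$.
Exchanging the roles of rows and columns gives one with label~$(h+1,j)$ for each $1\leq j\leq k$.
These $h+k$ children have distinct labels, and each of them determines its parent, by removing the last row and column.
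So we obtain distinct diagonal rectangulations for all nodes of the tree defined by~\eqref{eq:rule}.
\end{proof}

Assigning the indices $1,\ldots,n$ to the rectangles of a diagonal rectangulation in any order gives a placement, which we call a \emph{diagonal placement}.

\begin{theorem}
\label{thm:lower}
The line segment in~$\mathbb{R}^{4n}$ between any two distinct diagonal placements is not contained in~$\cP_n$.
Consequently, $\cP_n$ is not a union of fewer than $n!\cdot B_n$ convex sets, and $M_n\geq n!\cdot B_n$.
\end{theorem}

\begin{proof}
Let $P=(r_1,\ldots,r_n)$ and $P'=(r_1',\ldots,r_n')$ be distinct diagonal placements.
The point of the segment with parameter $\lambda\in[0,1]$ consists of the rectangles $r_i^\lambda:=(1-\lambda)r_i+\lambda r_i'$.

Suppose first that two indices $u,v$ appear in opposite orders along the diagonal in $P$ and in~$P'$.
Each $r_i^\lambda$ contains the unit square that interpolates between the diagonal cells of $r_i$ and~$r_i'$.
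As $\lambda$ goes from 0 to~1, the squares for $u$ and~$v$ slide along the diagonal and exchange their order.
So they coincide for some~$\lambda$, and then $r_u^\lambda$ and~$r_v^\lambda$ have a common interior point.

Otherwise each diagonal cell has the same \emph{owner} in $P$ and~$P'$, where the owner of a cell is the index of the rectangle containing it.
Among the cells with different owners in $P$ and~$P'$, choose $C=(i,j)$ with minimum $|i-j|$.
By symmetry we may assume that $i>j$.
In either placement, the rectangle containing~$C$ contains a diagonal cell~$(\ell,\ell)$.
We have $j\leq\ell\leq i$, as otherwise this rectangle would also contain $(j,j)$ or~$(i,i)$.
Hence it contains the cell $(i-1,j)$ above~$C$ or the cell $(i,j+1)$ to the right of~$C$.
By the choice of~$C$, each of these two cells has the same owner in $P$ and~$P'$, say $u$ and~$v$, respectively.
It follows that $u\neq v$, and that $C$ is owned by~$u$ in one placement and by~$v$ in the other.
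Then $r_u^{1/2}$ contains the upper half of~$C$, and $r_v^{1/2}$ contains the right half of~$C$, so they have a common interior point.

This proves the first claim.
Thus a convex subset of~$\cP_n$ contains at most one diagonal placement, and by Lemma~\ref{lem:diag} there are at least $n!\cdot B_n$ of those.
Finally, the placements represented by a fixed representation are described by linear inequalities, so they form a convex set.
\end{proof}

Theorems~\ref{thm:complete} and~\ref{thm:lower} together give~\eqref{eq:main}.

\begin{remark}
The lower bound uses only placements without holes.
So allowing empty space between the rectangles does not increase the number of representations that are needed, although it does restrict which ones can be used (recall Figure~\ref{fig:windmill}).
\end{remark}

\section{Proof of Theorem~\ref{thm:complete}}
\label{sec:proof}

We argue by induction on~$n$.
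We remove the rectangle~$z$ given by Lemma~\ref{lem:corner}, and we enlarge the remaining rectangles in two steps.
After this, \emph{every} sequence pair that represents them has a good site at which $z$ can be inserted.

\subsection{Anchoring a placement}

The space left behind by~$z$ is modeled by the open quadrant $Q:=\{(x,y)\mid x>0,\ y<0\}$.
A placement \emph{avoids~$Q$} if each of its rectangles satisfies $x^+\leq 0$ or $y^-\geq 0$.
A rectangle is \emph{central} if $x^-<0<y^+$.
Both notions are invariant under taking mirror images.
A placement is \emph{anchored} if it avoids~$Q$ and has a rectangle~$t$, the \emph{anchor}, with
\[
x^-(t)<0<x^+(t)\quad\text{and}\quad y^-(t)=0.
\]

\begin{lemma}
\label{lem:anchor}
Let $P$ be a nonempty placement that avoids~$Q$ and has no coordinate equal to~0.
Then $P$ or its mirror image has an anchored enlargement.
\end{lemma}

\begin{proof}
Among all enlargements of~$P$ that avoid~$Q$ and have no coordinate equal to~0, we choose one with the maximum number of central rectangles, and we call it~$P$ again.
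Let $\varepsilon>0$ be smaller than the absolute value of every coordinate.
A rectangle that is not central satisfies $x^->0$ or $y^+<0$.
We first observe the following.
\begin{enumerate}[label=($*$)]
\item For every rectangle~$r$ with $x^-(r)>0$, there is a rectangle~$r'$ with $x^+(r')>0$ that $y$-overlaps~$r$ and is west of~$r$.
\end{enumerate}
Indeed, we have $y^-(r)>0$, as $P$ avoids~$Q$.
If there were no such~$r'$, then we could decrease $x^-(r)$ to~$-\varepsilon$, which would make~$r$ central and contradict the choice of~$P$.

Starting from a rectangle with $x^->0$ and applying~($*$) repeatedly, we reach a rectangle with $x^-<0<x^+$, which is central because $P$ avoids~$Q$.
The mirrored argument applies to a rectangle with $y^+<0$.
So $P$ has a central rectangle.
By Lemma~\ref{lem:corner}, applied to the central rectangles only, there is a central rectangle~$t$ such that all other central rectangles are west or north of~$t$.
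We have $y^-(t)>0$ or $x^+(t)<0$, and after passing to the mirror image if necessary, we may assume that $y^-(t)>0$.
We replace~$t$ by
\[
t':=[x^-(t),\max\{x^+(t),\varepsilon\}]\times[0,y^+(t)].
\]
It remains to check that no rectangle $s\neq t$ shares an interior point with~$t'$.

If $s$ is central, then it is west or north of~$t'$.
If $y^+(s)<0$, then it is south of~$t'$.
So suppose that $x^-(s)>0$ and that $s$ shares an interior point with~$t'$.
As $x^-(s)>\varepsilon$, it follows that $s$ $x$-overlaps~$t$.
Moreover, $s$ is not north of~$t$, so it is south of~$t$.
Therefore, the set~$X$ of all rectangles with $x^+>0$ that $x$-overlap~$t$ and are south of~$t$ is nonempty.
Choose $r\in X$ with minimum~$x^-(r)$.
By the choice of~$t$, the rectangle~$r$ is not central, and as $y^+(r)>y^-(r)>0$ this means that $x^-(r)>0$.
Let $r'$ be given by~($*$).
It differs from~$t$, as it $y$-overlaps~$r$.
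It $x$-overlaps~$t$, as $x^-(r')<x^-(r)<x^+(t)$ and $x^+(r')>0>x^-(t)$.
It is not north of~$t$, as $y^-(r')<y^+(r)\leq y^-(t)$.
Hence $r'\in X$, which contradicts the choice of~$r$.
\end{proof}

\subsection{Filling the quadrant}
\label{sec:fill}

Let $P'$ be an anchored placement with anchor~$t$.
The following notions always refer to the coordinates in~$P'$.
We define
\[
W:=\{r\mid y^-(r)<0\}\quad\text{and}\quad N:=\{r\mid x^+(r)>0\}.
\]
These sets are disjoint, and $t\in N$.
They contain the rectangles that can only be west of, or only be north of, a rectangle that fills~$Q$.
A rectangle is \emph{low} if $y^+\leq 0$.
Low rectangles belong to~$W$, and \emph{every rectangle is low, or central, or in~$N$}.

Let $A$ be the set of low rectangles~$r$ such that no rectangle $y$-overlaps~$r$ and is east of~$r$.
No two of them $y$-overlap, so we can number them $a_1,\ldots,a_\alpha$ from north to south, where $\alpha\geq 0$.
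Let $U$ be the set of rectangles $r\in N$ such that no rectangle from~$N$ $x$-overlaps~$r$ and is south of~$r$.
No two of them $x$-overlap, so we can number them from west to east.
No rectangle from~$N$ is south or west of~$t$, so $t$ is the first of them, and we write them as $u_0=t,u_1,\ldots,u_\beta$.
Note that $x^-(u_j)\geq x^+(t)>0$ for $j\geq 1$.

We define $P''$ by changing the following coordinates of~$P'$; see Figure~\ref{fig:fill}:
\begin{equation}
\label{eq:fill}
\begin{aligned}
x^+(a_i)&:=x^+\big(u_{\min\{i-1,\beta\}}\big) &&\text{for } i=1,\ldots,\alpha,\\
y^-(u_j)&:=y^-\big(a_{\min\{j,\alpha\}}\big) &&\text{for } j=1,\ldots,\beta,
\end{aligned}
\end{equation}
where $y^-(a_0)$ stands for~0.
The anchor is not changed, and neither is any coordinate $x^-$ or~$y^+$.

\begin{figure}[t]
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\fill[black!6] (0,0) rectangle (3,-2.5);
\draw[dashed] (3,0)--(0,0)--(0,-2.5);
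\draw[thick] (-2.5,-0.6) rectangle (-1,1.5);
\draw[thick,fill=blue!15] (-1,0) rectangle (1,1.5);
\draw[thick,fill=blue!15] (1,0.5) rectangle (2,1.5);
\draw[thick,fill=blue!15] (2,0.2) rectangle (3,1.5);
\draw[thick,fill=red!15] (-2.5,-1.5) rectangle (-0.4,-0.6);
\draw[thick,fill=red!15] (-2.5,-2.5) rectangle (-0.2,-1.5);
\fill (0,0) circle (2pt);
\node at (0,0.8) {$u_0=t$}; \node at (1.5,1) {$u_1$}; \node at (2.5,1) {$u_2$};
\node at (-1.5,-1.05) {$a_1$}; \node at (-1.5,-2) {$a_2$};
\node at (1.5,-1.25) {$Q$};
\node at (0.25,-3) {$P'$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw[thick] (-2.5,-0.6) rectangle (-1,1.5);
\draw[thick,fill=blue!15] (-1,0) rectangle (1,1.5);
\draw[thick,fill=blue!15] (1,-1.5) rectangle (2,1.5);
\draw[thick,fill=blue!15] (2,-2.5) rectangle (3,1.5);
\draw[thick,fill=red!15] (-2.5,-1.5) rectangle (1,-0.6);
\draw[thick,fill=red!15] (-2.5,-2.5) rectangle (2,-1.5);
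\fill (0,0) circle (2pt);
\node at (0,0.8) {$u_0=t$}; \node at (1.5,1) {$u_1$}; \node at (2.5,1) {$u_2$};
\node at (-1.5,-1.05) {$a_1$}; \node at (-1.5,-2) {$a_2$};
\node at (0.25,-3) {$P''$};
\end{scope}
\end{tikzpicture}
\caption{Filling the quadrant~$Q$ alternatingly from the west and from the north. The dot marks the origin.}
\label{fig:fill}
\end{figure}

\begin{lemma}
\label{lem:fill}
$P''$ is an enlargement of~$P'$.
\end{lemma}

\begin{proof}
In~\eqref{eq:fill}, each $x^+(a_i)$ changes from a nonpositive to a positive value, and each $y^-(u_j)$ changes from a nonnegative to a nonpositive value.
So rectangles only grow, and we have to check that their interiors stay disjoint.

The $a_i$ keep their vertical extent and the $u_j$ keep their horizontal extent, which settles all pairs within~$A$ and within~$U$.
Let $s$ be a rectangle that is not changed.
If $s$ $y$-overlaps~$a_i$, then it is west of~$a_i$ by the definition of~$A$, and this remains true.
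If $s$ $x$-overlaps~$u_j$ with $j\geq 1$, then $s\in N$, so it is north of~$u_j$ by the definition of~$U$, and this remains true.
Finally, consider $a_i$ and~$u_j$ in~$P''$, where $j\geq 1$.
If $j\geq i$, then $x^+(a_i)=x^+(u_{i-1})\leq x^-(u_j)$.
If $j<i$, then $y^-(u_j)=y^-(a_j)\geq y^+(a_i)$.
\end{proof}

\subsection{The connection between placements and permutations}

Let $(\pi,\rho)$ be any sequence pair that represents~$P''$, and let $\sigma$ be its shape.
We identify each rectangle with the corresponding entry of~$\sigma$.
So `smaller' and `larger' refer to the order in~$\pi$, whereas `left' and `right' refer to the order in~$\rho$.

\begin{lemma}
\label{lem:shape}
The permutation~$\sigma$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every central rectangle other than~$t$ is smaller than~$t$.
\item All of~$W$ is left of~$t$, and all of~$N\setminus\{t\}$ is right of~$t$.
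\item Every low rectangle not in~$A$ has a larger entry from~$W$ to its right.
Every rectangle in~$N\setminus U$ has a larger entry from~$N$ to its left.
\item The entries $a_\alpha,\ldots,a_1,u_0,u_1,\ldots,u_\beta$ appear in this order from left to right.
We have $a_1<\cdots<a_\alpha$ and $u_0<\cdots<u_\beta$.
Moreover, $u_{i-1}<a_i$ and $a_i<u_i$ hold whenever both sides are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
All relations in this proof are those of~$P''$.

(a) If $s\neq t$ is central, then $x^-(s)<0<x^+(t)$ and $y^+(s)>0=y^-(t)$.
So $t$ is neither west nor north of~$s$, and Lemma~\ref{lem:forced}~(a) applies.

(b) If $s\in W$, then $x^-(s)<0<x^+(t)$ and $y^-(s)<0<y^+(t)$, so $t$ is neither west nor south of~$s$.
If $s\in N\setminus\{t\}$, then $x^+(s)>0>x^-(t)$ and $y^+(s)>0=y^-(t)$, so $s$ is neither west nor south of~$t$.
In both cases Lemma~\ref{lem:forced}~(b) applies.

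(c) If $s\notin A$ is low, then in~$P'$ some~$s'$ $y$-overlaps~$s$ and is east of~$s$.
We have $s'\in W$, as $y^-(s')<y^+(s)\leq 0$ in~$P'$.
Since $s$ and $x^-(s')$ are unchanged, $s'$ still $y$-overlaps~$s$ and is east of it in~$P''$, and Lemma~\ref{lem:forced}~(c) applies.
If $s\in N\setminus U$, then in~$P'$ some $s'\in N$ $x$-overlaps~$s$ and is south of~$s$.
Since $s$ and $y^+(s')$ are unchanged, this persists in~$P''$, and Lemma~\ref{lem:forced}~(d) applies.

(d) In~$P''$, each $a_i$ satisfies $x^-<0<x^+$, and each $u_j$ satisfies $y^-\leq 0<y^+$.
So $a_i$ $x$-overlaps~$a_{i+1}$ and is north of it, and $u_j$ $y$-overlaps~$u_{j+1}$ and is west of it.
By~\eqref{eq:fill}, the rectangles $u_{i-1}$ and~$a_i$ have the same coordinate~$x^+$, so they $x$-overlap, and $u_{i-1}$ is north of~$a_i$.
Also, $a_i$ and~$u_i$ have the same coordinate~$y^-$, so they $y$-overlap, and $a_i$ is west of~$u_i$.
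All claims now follow from Lemma~\ref{lem:forced}~(c) and~(d).
\end{proof}

The next lemma is the key step of the proof.

\begin{lemma}
\label{lem:key}
The permutation~$\sigma$ has a good site with all of~$W$ to its left and all of~$N$ to its right.
\end{lemma}

\begin{proof}
Throughout, (a)--(d) refer to Lemma~\ref{lem:shape}.
Let $\tau$ be the sequence of entries strictly between $a_1$ and~$t$ in position.
If $\alpha=0$, then we let $\tau$ consist of all entries left of~$t$.
By Lemma~\ref{lem:site}, there is a site of~$\tau$ whose word~$w$ within~$\tau$ is alternating and does not end with~$\tR$.
We show that this site has the desired properties.

\textbf{Step~1:} \emph{All entries of~$\tau$ are smaller than~$t$, all of~$W$ is left of the site, and all of~$N$ is right of the site.}
The claim about~$N$ follows from~(b), and if $\tau$ is empty, then so does the claim about~$W$.
Otherwise let $m$ be the largest entry of~$\tau$.
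We have $m\notin N$ by~(b) and $m\notin A$ by~(d).
If $m$ were low, then by~(c) it would have a larger entry from~$W$ to its right, and by~(b) this entry would lie in~$\tau$, which is impossible.
So $m$ is central, and $m<t$ by~(a).

Any entry~$s$ of~$\tau$ to the right of~$m$ precedes~$m$ in~$\pi$ and follows it in~$\rho$, so $s$ is north of~$m$.
This gives $y^-(s)\geq y^+(m)>0$, and hence $s\notin W$.
As $w$ does not end with~$\tR$, the site is to the right of~$m$.
Together with~(b), this shows that all of~$W$ is left of the site.

\textbf{Step~2:} \emph{Every record of the site outside of~$\tau$ belongs to~$A\cup U$.}
Let $s\notin A\cup U$ be an entry outside of~$\tau$.
Suppose that $s$ is right of the site, and hence right of~$t$.
Then $s\notin W$, so $s$ is central or in~$N$.
If $s$ is central, then the larger entry~$t$ lies between the site and~$s$, by~(a).
If $s\in N$, then a larger entry from~$N$ lies between the site and~$s$, by~(c) and Step~1.

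Now suppose that $s$ is left of the site, so that $\alpha\geq 1$ and $s$ is left of~$a_1$.
Then $s\notin N$, so $s$ is central or low.
If $s$ is central, then $s<t<a_1$ by~(a) and~(d), and $a_1$ lies between $s$ and the site.
If $s$ is low, then a larger entry from~$W$ lies between $s$ and the site, by~(c) and Step~1.
In all four cases, $s$ is not a record.

\textbf{Step~3:} \emph{Every entry of~$A\cup U$ is a record of the site.}
Consider the entries from the site up to and including~$u_j$.
The largest of them is a record.
It is at least $u_j\geq t$, so it is not in~$\tau$ by Step~1.
By Step~2 and~(d), it therefore equals~$u_\ell$ for some $\ell\leq j$, and as $u_0<\cdots<u_j$, it equals~$u_j$.
The same argument applies to each~$a_i$, using that $a_i\geq a_1>t$.

We conclude that the word of the site in~$\sigma$ is $ww'$, where $w'$ comes from the entries of~$A\cup U$, all of which are larger than the entries of~$\tau$.
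By~(d), these entries are ordered as $u_0<a_1<u_1<a_2<\cdots$ until one of the two sets is exhausted, followed by the rest of the other set.
Thus $w'$ begins with~$\tR$ and alternates, except that its last letter may be repeated.
As $w$ is alternating and does not end with~$\tR$, the word $ww'$ is good.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The case $n=1$ is trivial, so let $n\geq 2$ and $P\in\cP_n$.
By Lemma~\ref{lem:corner}, there is a rectangle~$z$ such that every other rectangle is west or north of~$z$.
We translate~$P$ so that the origin lies in the interior of~$z$, close to its top-left corner.
Specifically, we make sure that no $x$-coordinate of any rectangle lies in the interval $(x^-(z),0]$, and that no $y$-coordinate lies in $[0,y^+(z))$.
Then every rectangle $s\neq z$ of~$P$ satisfies
\begin{equation}
\label{eq:z}
s\text{ is west of }z\iff x^+(s)\leq 0,\qquad s\text{ is north of }z\iff y^-(s)\geq 0.
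\end{equation}
In particular, the placement $P-z$ formed by the other $n-1$ rectangles avoids~$Q$, and it has no coordinate equal to~0.

By Lemma~\ref{lem:anchor}, $P-z$ or its mirror image has an anchored enlargement~$P'$.
As $K_n$ is closed under reversal, the theorem holds for~$P$ if and only if it holds for the mirror image of~$P$ (recall Section~\ref{sec:seqpairs}).
Moreover, mirroring preserves~\eqref{eq:z}.
So we may assume that $P'$ is an enlargement of~$P-z$.
Let $W$, $N$ and~$P''$ be defined from~$P'$ as in Section~\ref{sec:fill}.

By Lemma~\ref{lem:fill} and induction, $P''$ is represented by a sequence pair~$(\pi,\rho)$ with shape $\sigma\in K_{n-1}$, and this pair also represents~$P-z$.
We append~$z$ to~$\pi$, and we insert~$z$ into~$\rho$ at the site given by Lemma~\ref{lem:key}.
This site is good, so by Lemma~\ref{lem:insert} the shape of the new sequence pair lies in~$K_n$.

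It remains to check the relations that involve~$z$.
A rectangle~$s$ that precedes~$z$ in the second sequence is not in~$N$.
So $x^+(s)\leq 0$ holds in~$P'$ and therefore in~$P$, and $s$ is west of~$z$ by~\eqref{eq:z}.
A rectangle~$s$ that follows~$z$ in the second sequence is not in~$W$.
So $y^-(s)\geq 0$ holds in~$P'$ and therefore in~$P$, and $s$ is north of~$z$ by~\eqref{eq:z}.
Hence the new sequence pair represents~$P$.
\end{proof}

\section{Open questions}
\label{sec:open}

Is $\cK_n$ the only complete set of size $n!\cdot B_n$?
By the proof of Theorem~\ref{thm:lower}, each member of any such set represents exactly one diagonal placement, which seems to be a strong restriction.

Completeness is a requirement on placements of rectangles of all sizes at once.
How many representations are needed if the sizes are fixed in advance, for example for $n$ unit squares?
It would also be interesting to determine the analogue of~$M_n$ for axis-parallel boxes in three dimensions.

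Finally, the tree of the permutations in~$K_n$ obeys the same rule~\eqref{eq:rule} as the tree of diagonal rectangulations, for which Merino and M\"utze~\cite{MM23} gave a loopless generation algorithm.
Can $K_n$ be generated looplessly as well, with the permutations stored as linked lists?

\end{document}
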